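\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\begin{frontmatter}

\title{A near-minimal format with guaranteed precision\\
for Les Houches Event Files}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A new way to store the momenta in Les Houches Event Files is proposed.
The event that is read back is exactly on shell and conserves
four-momentum exactly. All its Mandelstam invariants are correct to a
chosen relative precision $\eps$, also in multiple soft and collinear
limits. For massless incoming partons, $n$ outgoing particles of any
mass, and scalar products down to $2^{-L}$ of the squared collider
energy, the momenta take
$(3n-2)\log_2(1/\eps)+(2n-1)\log_2 L+O(n\log n)$ bits. We prove that no
format can lower the first two coefficients or the order of the last
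term.
\end{abstract}

\begin{keyword}
event generators \sep file format \sep numerical precision \sep
data compression
\end{keyword}

\end{frontmatter}

\section{Introduction}

For twenty years the Les Houches Event File (LHEF) format of Alwall et
al.\ \cite{lhef} has carried events from parton-level generators to
shower programs. Its successors hold more information and can be read
in parallel, but they still record each momentum separately, as a list
of rounded components. This stores more numbers than the event has
degrees of freedom. It also leaves the small invariants, on which
matrix elements and merging scales depend most strongly, to be
recovered as differences of large rounded numbers. The original
standard lets a writer drop unneeded digits, but does not say how many
are needed.

Here we answer that question, up to $O(\log n)$ bits per particle, and
give a format that attains the answer. It controls the relative error
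of all the exponentially many invariants of an event at once. With seven
outgoing particles, a precision of $10^{-6}$ and pair masses down to
7~keV at the LHC, the momenta take 679 bits. The four momentum columns
of the binary LHEH5 format \cite{lheh5} take 2304. We also prove that
no encoding of one particle at a time can give the same guarantee in as
few bits.

The proposal concerns the momenta only, and all other information is
carried over as it stands. Every size quoted is a calculated bit count.
No implementation or timing is reported.

\section{Existing formats}

The Les Houches Accord \cite{lha} assigns five numbers \texttt{PUP} to
each particle, its four-momentum and mass, and LHEF writes them as
text. Versions 2 and 3 \cite{lhef2,lhef3} add, among other things, tags
for weights and scales. The HDF5 formats \cite{hps,lheh5} and the NumPy
format of MadSpace \cite{madspace} put the particle fields into binary
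arrays. ProMC \cite{promc} saves space by rounding the components to
integers of variable length, and ref.~\cite{lh11} studies the removal
of redundant fields and digits from HepMC files. To our knowledge, none
of these comes with a bound on the relative error of the invariants.

Several ideas used below come from elsewhere. Pl\"atzer \cite{diet}
gives an invertible map between momenta and a minimal set of variables.
The PanScales showers keep small angles accurate by tracking direction
differences between neighbouring particles \cite{panscales}. The
closest mathematical result is that of Indyk and Wagner \cite{iw}, who
also store points relative to nearby ones. They show that the distances
among $n$ points in $d$ dimensions, if they lie in $[1,\Phi]$, can be
stored to relative precision $\eps$ in
$O(n(d+\log n)\log(1/\eps)+n\log\log\Phi)$ bits. That problem has no
conservation law and no analogue of the momentum transfers. Our choice
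of variables uses a basis of large determinant, an idea of Auerbach, in
the exchange form given by Awerbuch and Kleinberg \cite{ak}. The lower
bounds use the volume counting of metric entropy \cite{kt}.

What is added here is the control of every invariant together with
exact kinematics, and the matching bounds on its cost.

\section{Variables and requirements}

Consider massless incoming partons $p_a$ and $p_b$ along the $\pm z$
axis, and $n\ge2$ outgoing particles with masses $m_i\ge0$. The unit of
momentum is twice the larger beam energy, and $\log$ means $\log_2$.
We use the usual light-cone components $p^\pm=E\pm p_z$ and
$k=p_x+\mathrm{i}p_y$, and define
\begin{equation}
x_i=p_i^+,\quad w_i=\frac{k_i}{x_i},\quad h_i=\frac{m_i}{x_i},\quad
r_i=\sqrt{|w_i|^2+h_i^2},\quad \mu_i=x_ir_i .
\end{equation}
Thus $\mu_i$ is the transverse mass and $y_i=-\ln r_i$ the rapidity. An
event is \textit{exact} if it is on shell and conserves four-momentum,
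i.e.\ if $x_i>0$ and
\begin{equation}
p_i^-=x_ir_i^2,\quad \sum_i x_iw_i=0,\quad
p_a^+=\sum_i x_i,\quad p_b^-=\sum_i p_i^- .
\label{exact}
\end{equation}
Its scalar products are $2p_a\cdot p_b=p_a^+p_b^-$,
$2p_a\cdot p_i=p_a^+p_i^-$, $2p_b\cdot p_i=p_b^-x_i$ and
\begin{equation}
2p_i\cdot p_j=x_ix_jd_{ij}^2,\qquad
d_{ij}^2=|w_i-w_j|^2+h_i^2+h_j^2 .
\label{dot}
\end{equation}
Since $d_{ij}^2=r_i^2+r_j^2-2\,\mathrm{Re}\,w_i\bar w_j$, one has
$|r_i-r_j|\le d_{ij}\le r_i+r_j$.

Let $I$ be a set of outgoing particles, $J$ the remaining ones, and let
a subscript $I$ or $J$ denote a sum over the set. Every Mandelstam
invariant is either an $s_I=p_I^2$ or a $t_I=(p_a-p_I)^2$, and
\begin{equation}
-t_I=|k_I|^2+G_I,\qquad
G_I=p_I^-p_J^+=\sum_{i\in I,\,j\in J}\mu_i\mu_j\,\frac{r_i}{r_j} .
\label{tI}
\end{equation}

Fix $0<\eps\le1/100$. An event that is read back, marked by primes, is
called \textit{faithful} to the original if\\[2mm]
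1) it is exact, with the same masses $m_i$;\\
2) every $p_i^\pm$, every scalar product of two of the $n+2$ momenta,
every $s_I$ and every $t_I$ has a relative error of at most $\eps$;\\
3) the errors of $k_i$, $w_i$ and $w_i-w_j$ are at most $\eps\mu_i$,
$\eps r_i$ and $\eps d_{ij}$, respectively.\\[2mm]
Point 3 fixes the azimuth of a collinear pair around its own axis, as
needed for spin correlations.

Finally, for a positive integer $L$, an exact event is \textit{in range}
if $p_a^+,p_b^-\le1$ and $2p\cdot q\ge2^{-L}$ for any two of its $n+2$
momenta $p$ and $q$. At 14~TeV, $L=62$ corresponds to massless pairs
with invariant masses down to about 6.5~keV.

\section{Basic write and read}
\label{basic}

The principle is to let each event decide which variables are stored.
Number the outgoing particles so that $r_1\le\dots\le r_n$. For
$I=\{1,\dots,c\}$ write $q_c=k_I$, $G_c=G_I$ and $\tau_c=\sqrt{-t_I}$.
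The candidates for storage are the following \textit{probes} $\psi$,
each with a \textit{scale} $\sigma_\psi\ge|\psi|$:
\begin{center}
\begin{tabular}{llll}
probe & scale & indices & label\\ \hline
$w_i$ & $r_i$ & $1\le i\le n$ & $(i,0)$\\
$w_i-w_j$ & $d_{ij}$ & $1\le i<j\le n$ & $(i,j)$\\
$q_c=\sum_{i\le c}x_iw_i$ & $\tau_c$ & $1\le c<n$ & $(0,c)$
\end{tabular}
\end{center}
There are $(n^2+3n-2)/2\le n^2$ of them. We write $\psi(x,w)$ for a
probe as a function of the variables. The scales and the numbering
always refer to the original event. For an event in range, the
formulae above and $|k_I|^2\le p_I^+p_I^-$ give
\begin{equation}
2^{-L}\le x_i,\,p_i^-,\,\tau_c\le1,\qquad
2^{-L/2}\le r_i,\,d_{ij}\le2^{L/2+1}.
\label{ranges}
\end{equation}
The number of binary digits to keep is
\begin{equation}
N=\left\lceil\log\frac{n+1}{\eps}\right\rceil+6,\qquad \delta=2^{-N}.
\label{digits}
\end{equation}

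An event is written in three steps.\\[2mm]
1) Round each $x_i$ to the nearest $x_i'=\mathtt{MX}\cdot
2^{\mathtt{IEX}-N}$, with integers \texttt{IEX} and
$2^{N-1}\le\mathtt{MX}<2^N$. Then
\begin{equation}
|x_i'-x_i|\le\delta\min(x_i,x_i').
\label{roundx}
\end{equation}
2) Select $n-1$ probes. Regard each $\psi(x',\cdot)$ as a linear form,
with real coefficients, on the hyperplane
$H=\{w:\sum_ix_i'w_i=0\}$. Start from the basis
$\mathcal B=\{w_1,\dots,w_{n-1}\}$ of such forms, and expand every
probe as
\begin{equation}
\frac{\psi}{\sigma_\psi}=\sum_{\phi\in\mathcal B}a_{\psi\phi}\,
\frac{\phi}{\sigma_\phi}\qquad\mbox{on }H.
\label{expand}
\end{equation}
As long as some $|a_{\psi\phi}|>n/(n-1)$, replace that $\phi$ by that
$\psi$ and expand again.\\[2mm]
3) For each $\phi\in\mathcal B$ set
$\mathtt{IEW}=\lceil\log\sigma_\phi\rceil$, and round the original
value $\phi(x,w)$ to the nearest
\[
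z_\phi=2^{\mathtt{IEW}-N}\left[(2\,\mathtt{MRE}+1)
+\mathrm{i}\,(2\,\mathtt{MIM}+1)\right],
\]
with integers $-2^{N-1}\le\mathtt{MRE},\mathtt{MIM}<2^{N-1}$. The real
and imaginary parts each move by at most
$2^{\mathtt{IEW}}\delta<2\delta\sigma_\phi$, so
\begin{equation}
|z_\phi-\phi(x,w)|\le3\delta\sigma_\phi .
\label{roundw}
\end{equation}

To read the event, solve the $n$ linear equations
\begin{equation}
\sum_ix_i'w_i'=0,\qquad \phi(x',w')=z_\phi\quad(\phi\in\mathcal B)
\label{read}
\end{equation}
for $w'$, and build the momenta from eq.~(\ref{exact}). The solution is
unique because $\mathcal B$ is a basis. With rational masses the momenta
are rational, so they do not depend on the platform. For rational input
the writer also needs only rational arithmetic, since its comparisons
can be made between squares.

As an example, let particles 1 and 2 of three be massless and nearly
collinear. The probe $w_1-w_2$ then starts with large coefficients, of
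size $r_1/d_{12}$, which forces an exchange. The probes $q_c$ play the
same role for a small momentum transfer across a rapidity gap.

Step 2 always ends. An exchange multiplies the modulus of the
determinant of the forms $\phi/\sigma_\phi$, relative to the starting
ones, by more than $n/(n-1)$. By eq.~(\ref{ranges}) all coefficients in
the first expansion are at most $2^{5L/2+1}$, so Hadamard's inequality
bounds that determinant by $(\sqrt n\,2^{5L/2+1})^{n-1}$. There are
therefore at most $O(n^2(L+\log n))$ exchanges.

\section{Complete file format}

The wrapping is that of ref.~\cite{lhef}, with one new kind of block:
\begin{verbatim}
<PackedLesHouchesEvents version="1.0" range="62">
  (header and init blocks, as in LHEF)
  <pevent digits="29">
    packed event information
    (weights, scales and comments, as in LHEF)
  </pevent>
  (more pevent blocks, or ordinary event blocks)
</PackedLesHouchesEvents>
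\end{verbatim}
Here \texttt{range} is $L$ and \texttt{digits} is $N$. The packed
information consists of\\[2mm]
a) the usual first line of an event:\\
\hspace*{5mm}\texttt{NUP IDPRUP XWGTUP SCALUP AQEDUP AQCDUP}\\
b) the usual \texttt{NUP} particle lines, without \texttt{PUP(1,I)} to
\texttt{PUP(4,I)}\\
c) $n$ lines in order of increasing $r_i$, where \texttt{I} points to
a line in b):\\
\hspace*{5mm}\texttt{I IEX MX}\\
d) $n-1$ lines, each with the label and value of a selected probe:\\
\hspace*{5mm}\texttt{I1 I2 IEW MRE MIM}\\[2mm]
The reader gives each resonance in a decay tree the summed momentum of
its outgoing descendants, and the corresponding mass. Momentum is then
conserved at every vertex. Events that do not fit these rules, such as
$2\to1$ processes, events out of range or those with massive incoming
particles, go into ordinary \texttt{event} blocks. Any LHEF content can
thus be represented. An old parser might skip the new blocks without
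warning, so the files should have an extension of their own, say
\texttt{.lhp}, and reach old programs through a converter.

In a binary container, c) and d) become one bit string that replaces
the four momentum columns. The leading bit of \texttt{MX} is dropped,
and \texttt{I} counts outgoing particles only. By eq.~(\ref{ranges}),
each exponent has at most $L+2$ possible values once the label is
known. The length of the string is
\begin{equation}
\begin{split}
K={}&(3n-2)N-n+(2n-1)\lceil\log(L+2)\rceil\\
&+n\lceil\log n\rceil+(n-1)\lceil2\log n\rceil .
\end{split}
\label{size}
\end{equation}
It is fixed for given $n$, $N$ and $L$, and events are coded
independently. Random access and parallel reading therefore remain
possible.

\section{Precision of the stored events}

\runin{Theorem 1.}
\textit{For every event in range, with any outgoing masses, the event
read back by the rules of section~\ref{basic} is faithful.}

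\runin{Proof.}
It is exact by construction. We first bound the errors of the probes,
and then those of all other quantities.

\runin{1) Local recoil.}
Rounding the $x_i$ at fixed $w$ spoils the transverse-momentum balance.
We show that there is a $w^*\in H$ with
\begin{equation}
|\psi(x',w^*)-\psi(x,w)|\le3\delta\sigma_\psi
\quad\mbox{for all probes }\psi .
\label{recoil}
\end{equation}
It is found by sharing each imbalance among particles of similar
rapidity. Neither the writer nor the reader has to compute it.

For integer $\lambda$ let $\chi_\lambda(y)=\max(0,1-|y-\lambda|)$. These
functions sum to unity, and
\begin{equation}
\sum_\lambda\chi_\lambda(y)\chi_\lambda(\tilde y)\le
\mathrm{e}^{-|y-\tilde y|}.
\label{hat}
\end{equation}
Indeed, if the two points are $\lambda+u$ and $\lambda+v$ with
$0\le u\le v\le1$, the sum is $(1-u)(1-v)+uv\le1-(v-u)$. If they are
$\lambda-u$ and $\lambda+v$ with $0\le u,v\le1$, it is $(1-u)(1-v)$.
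Otherwise it vanishes. Now use $1-u\le\mathrm{e}^{-u}$.

Put $\Delta_i=(x_i'-x_i)w_i$, so that $|\Delta_i|\le\delta x_i'r_i$, and
define
\[
g_\lambda=\frac{\sum_i\chi_\lambda(y_i)\Delta_i}
{\sum_i\chi_\lambda(y_i)x_i'r_i},\quad
g(y)=\sum_\lambda g_\lambda\chi_\lambda(y),\quad
w_i^*=w_i-r_i\,g(y_i),
\]
with $g_\lambda=0$ if its denominator vanishes. Then $|g|\le\delta$,
which gives eq.~(\ref{recoil}) for the probes $w_i$. The function $g$
is continuous and piecewise linear, with slope at most $2\delta$ in
modulus, so $r\,g(-\ln r)$ has slope at most $3\delta$ in $r$. Hence
$w_i-w_j$ moves by at most $3\delta|r_i-r_j|\le3\delta d_{ij}$.

For the remaining probes write
\[
x_i'w_i^*-x_iw_i=\sum_\lambda D_{\lambda i},\qquad
D_{\lambda i}=\chi_\lambda(y_i)\,(\Delta_i-x_i'r_ig_\lambda).
\]
For each $\lambda$ one has $\sum_iD_{\lambda i}=0$, which shows that
$w^*\in H$. Also
$|D_{\lambda i}|\le2\delta(1+\delta)\chi_\lambda(y_i)\mu_i$. Let
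$\alpha_\lambda$ and $\beta_\lambda$ be the sums of
$\chi_\lambda(y_i)\mu_i$ over $i\le c$ and $i>c$. As the sums of
$D_{\lambda i}$ over these two sets are opposite,
\[
\Big|\sum_{i\le c}D_{\lambda i}\Big|\le
2\delta(1+\delta)\min(\alpha_\lambda,\beta_\lambda)\le
2\delta(1+\delta)\sqrt{\alpha_\lambda\beta_\lambda}.
\]
The rapidities are ordered, so $\alpha_\lambda\beta_\lambda\ne0$
requires $|y_c-\lambda|<1$, which holds for at most two $\lambda$.
Eqs.~(\ref{tI}) and (\ref{hat}) give
$\sum_\lambda\alpha_\lambda\beta_\lambda\le G_c$. Thus $q_c$ moves by at
most $2\delta(1+\delta)\sqrt{2G_c}\le3\delta\tau_c$, and
eq.~(\ref{recoil}) is established.

\runin{2) All probes.}
The vector $w'-w^*$ lies in $H$. By eqs.~(\ref{roundw}), (\ref{read})
and (\ref{recoil}), $|\phi(x',w'-w^*)|\le6\delta\sigma_\phi$ for
$\phi\in\mathcal B$. When the exchanges have ended,
$\sum_\phi|a_{\psi\phi}|\le n$ in eq.~(\ref{expand}), so
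$|\psi(x',w'-w^*)|\le6n\delta\sigma_\psi$ for every probe. Set
$\theta=3\eps/32<10^{-3}$. Eq.~(\ref{digits}) gives
$6(n+1)\delta\le\theta$, and in particular $\delta\le\theta/18$. Using
eq.~(\ref{recoil}) once more,
\begin{equation}
|\psi(x',w')-\psi(x,w)|\le(6n+3)\delta\sigma_\psi
\le(\theta-3\delta)\sigma_\psi .
\label{probes}
\end{equation}

\runin{3) Scalar products and timelike invariants.}
From $k_i'-k_i=x_i'(w_i'-w_i)+\Delta_i$ and eqs.~(\ref{roundx}) and
(\ref{probes}),
\begin{equation}
|k_i'-k_i|\le[(1+\delta)(\theta-3\delta)+\delta]\,\mu_i\le\theta\mu_i .
\label{dk}
\end{equation}
This completes point 3 of the requirements. Furthermore
$|h_i'-h_i|\le\delta h_i$. Now $\mu_i$ is the length of the vector
$(k_i,m_i)$, and $d_{ij}$ that of $(w_i-w_j,h_i,h_j)$. By the triangle
inequality both have relative errors of at most $\theta$. Note that
$(1+\theta)(1+\delta)\le1+1.06\,\theta$ and
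$(1-\theta)/(1+\delta)\ge1-1.06\,\theta$. Therefore each of
\[
x_i,\qquad p_i^-=\mu_i^2/x_i,\qquad x_jp_i^-,\qquad x_ix_jd_{ij}^2
\]
changes by a factor between $(1-1.06\,\theta)^2$ and
$(1+1.06\,\theta)^2$. The same holds for any sum of such terms and of
the constants $m_i^2$. This covers all scalar products, all $s_I$ and
all $G_I$, with an error below $\eps$.

\runin{4) Spacelike invariants.}
It remains to bound the error of $k_I$, in which large terms may
cancel. Let $I$ and $J$ be nonempty, as otherwise $t_I=t_I'=0$. For
$0\le c\le n$ define
\[
A_c=\sum_{j\in J,\,j\le c}\mu_j,\qquad
B_c=\sum_{i\in I,\,i>c}\mu_i ,
\]
and note that $q_c$, $q_c'$, $G_c$ and $\tau_c$ vanish for $c=0$ and
$c=n$. We claim that for some $c$
\begin{equation}
A_c+B_c\le2\sqrt{G_I}\qquad\mbox{and}\qquad G_c\le2G_I .
\label{cut}
\end{equation}
Let $l$ be the first index with $A_l\ge B_l$. Then $1\le l\le n$. Take
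$c=l-1$ if $l\in J$ and $c=l$ if $l\in I$. Abbreviate $A=A_c$ and
$B=B_c$, and put
\[
U=\frac1{r_l}\sum_{i\in I,\,i\le c}\mu_ir_i,\qquad
V=r_l\sum_{j\in J,\,j>c}\frac{\mu_j}{r_j}.
\]
Since $r_i\le r_l$ for $i\le c$ and $r_i\ge r_l$ for $i>c$,
\[
G_I\ge(U+B)(V+A),\qquad G_c\le(U+A)(V+B).
\]
If $l\in J$, then $A<B\le A+\mu_l\le A+V$. It follows that $G_I\ge B^2$,
$U+A\le U+B$ and $V+B\le2(V+A)$. If $l\in I$, then
$B\le A<B+\mu_l\le B+U$. It follows that $G_I\ge A^2$, $V+B\le V+A$ and
$U+A\le2(U+B)$. In both cases eq.~(\ref{cut}) holds.

For this $c$ use the identity
\[
k_I=q_c-\sum_{j\in J,\,j\le c}k_j+\sum_{i\in I,\,i>c}k_i ,
\]
which is valid in both events. With $T=\sqrt{-t_I}$, it first gives
\[
\tau_c^2\le\left(|k_I|+2\sqrt{G_I}\right)^2+2G_I\le7T^2 ,
\]
and then, by eqs.~(\ref{probes}) and (\ref{dk}),
\[
|k_I'-k_I|\le\theta(\tau_c+A+B)\le(\sqrt7+2)\,\theta T\le4.65\,\theta T .
\]
By part 3, $\sqrt{G_I}$ changes by at most $1.06\,\theta T$. Since $T$
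is the length of $(k_I,\sqrt{G_I})$, and $4.65^2+1.06^2<4.8^2$, we get
$|T'-T|\le4.8\,\theta T=0.45\,\eps T$. Hence
$|t_I'-t_I|\le(0.9\,\eps+0.21\,\eps^2)|t_I|\le\eps|t_I|$.
\hfill$\Box$

\medskip
As a consequence, every eikonal factor
$p_i\cdot p_j/(p_i\cdot p_l\;p_l\cdot p_j)$ is reproduced to a relative
precision $3\eps+O(\eps^2)$, however soft or collinear particle $l$ is
within the range. For massless particles the spinor products
$\sqrt{x_ix_j}\,(w_i-w_j)$ are reproduced to $2\eps+O(\eps^2)$, phases
included.

\section{Size of the stored events}

By eqs.~(\ref{digits}) and (\ref{size}),
\begin{equation}
K=(3n-2)\log(1/\eps)+(2n-1)\log L+O(n\log n).
\label{asym}
\end{equation}
To see that little can be saved, allow a format to be any assignment of
code words to events, with one event read back from each code word. The
fields other than the momenta are held fixed. A format with
$\mathcal N$ code words needs a field of at least $\log\mathcal N$ bits.
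In this section particles are numbered as in the event record, and not
by rapidity.

\runin{Theorem 2.}
\textit{Let $L\ge14\log(2n)$ and $\nu=\lfloor(n-1)/2\rfloor$. A format
that is faithful for all events in range with $n$ massless outgoing
particles has}
\begin{equation}
\log\mathcal N\ge(3n-2)\log\frac1\eps+(2n-1)\log\frac L{21}
+\log(\nu!)-2 .
\label{lower}
\end{equation}

\runin{Proof.}
We construct a random event that no single code word is likely to
serve. Let $\xi=2^{-L/14}\le1/(2n)$ and $\Lambda=\ln(1/\xi)>1$. Call
particles $\nu+1,\dots,2\nu$ \textit{partners}, and all others with
$i<n$ \textit{heads}. Draw independently\\[2mm]
a) a uniform permutation $\kappa$ of $1,\dots,\nu$;\\
b) $x_1,\dots,x_n$ in $[\xi^2,\xi]$, uniformly in $\ln x_i$;\\
c) complex $v_1,\dots,v_{n-1}$, uniformly in phase and in $\ln|v_i|$,
with $|v_i|$ in $[\xi^2,\xi]$ for heads and in $[\xi^5,\xi^4]$ for
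partners.\\[2mm]
Set $w_i=v_i$ for heads and $w_{\nu+i}=w_{\kappa(i)}+v_{\nu+i}$ for
partners, and fix $w_n$ by eq.~(\ref{exact}). Call the event
\textit{good} if $|k_n|\ge\xi^5$, and $|w_i-w_j|\ge\xi^3$ for all pairs
other than a partner and its own head.

These are at most $n^2/2$ conditions. In each difference $w_i-w_j$
concerned, the $v$ of some head has a coefficient of modulus at least 1.
In $k_n$, the coefficient of $v_1$ has modulus at least $\xi^2$. With
the other variables fixed, a condition thus fails only if the $v$ of
one head lies in a given disc of radius $\xi^3$. The density of that $v$
is at most $1/(2\pi\Lambda\xi^4)$, so this has probability below
$\xi^2/2$. The event is therefore good with probability at least
$1-n^2\xi^2/4\ge15/16$.

A good event is in range. First, $p_a^+\le n\xi<1$. Since
$|w_i|\le65\xi/64$ for $i<n$, also
$p_b^-\le(65/64)^2(n\xi^3+n^2\xi^2)<1$. Next, every $|k_i|\ge\xi^5$, so
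every $2p\cdot q$ with an incoming momentum is at least $\xi^{10}$.
Lastly, eq.~(\ref{dot}) gives
$2p_i\cdot p_j\ge\xi^4\xi^{10}=2^{-L}$.

Now fix a code word, and consider the good events it serves. They all
have the same $\kappa$: since $(1+\eps)\xi^4<(1-\eps)\xi^3$, the head of
a partner is the particle nearest to it in $w'$. The code word then
also fixes numbers $x_i'$ and $v_i'$, with $|x_i'-x_i|\le\eps x_i$ and
$|v_i'-v_i|\le\eps|v_i|$. Write $\hat\eps=\eps/(1-\eps)$. Each
$\ln x_i$ is confined to an interval of length at most $2\hat\eps$,
which has probability at most $2\hat\eps/\Lambda$. Each
$\zeta=v_i'/v_i$ is confined to $|\zeta-1|\le\eps$. As
$\mathrm{d}^2v/|v|^2=\mathrm{d}^2\zeta/|\zeta|^2$, this has probability
at most $\hat\eps^2/(2\Lambda)$. Summing over code words,
\[
\frac{15}{16}\le\mathcal N\,
\frac{2\,\hat\eps^{\,3n-2}}{\nu!\,\Lambda^{2n-1}} .
\]
Finally $(1-\eps)^{3n-2}\ge0.985^{2n-1}$ and $0.985\,\Lambda\ge L/21$,
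which gives eq.~(\ref{lower}).
\hfill$\Box$

\medskip
Since $\log(\nu!)$ grows like $\frac12n\log n$, all three terms of
eq.~(\ref{asym}) are needed.

The usual approach meets a stronger limit. Call a format
\textit{particle-wise} if one fixed rule turns each outgoing momentum
into a code word, from which that momentum is read back. LHEF with a
fixed number of digits, LHEH5 and ProMC with a fixed unit are of this
kind. They would remain so in any other single-particle coordinates.

\runin{Theorem 3.}
\textit{Let $L\ge11$. Suppose that a particle-wise format reproduces
the $x_i$ and the $p_i\cdot p_j$ to relative precision $\eps$ for all
massless events in range with $n=3$. Then its rule has at least
$2^{L-12}\eps^{-3}$ code words, and so needs
$L+3\log(1/\eps)-12$ bits per particle.}

\runin{Proof.}
Consider the box $\frac18\le x\le\frac14$,
$\frac14\le\mathrm{Re}\,w\le\frac34$, $|\mathrm{Im}\,w|\le\frac14$, of
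volume $1/32$. Let two points $(x,w)$ and $(\tilde x,\tilde w)$ in it
share a code word, and put $\Delta=|w-\tilde w|$ and
$\rho=2^{(5-L)/2}\le\frac18$. Take $x_2=\frac14$, and place $w_2$ at
distance $\rho$ from $w$ and $\rho+\Delta$ from $\tilde w$. Form two
events, with either point as particle 1, with $x_3=\frac12$, and with
$w_3$ fixed by eq.~(\ref{exact}).

In both, all $|w_i|\le1$, $\mathrm{Re}\,w_2\ge\frac18$ and
$\mathrm{Re}\,w_3\le-\frac18$. Hence $p_a^+,p_b^-\le1$, all
$|k_i|^2\ge2^{-10}$, $2p_{1,2}\cdot p_3\ge2^{-8}$ and
$2p_1\cdot p_2\ge\rho^2/32=2^{-L}$. So both events are in range.

They are read back with the same $p_1'$ and $p_2'$. Their values of
$x_1$, and those of $p_1\cdot p_2$, can thus differ at most by a factor
$R=(1+\eps)/(1-\eps)$. By eq.~(\ref{dot}), $(1+\Delta/\rho)^2\le R^2$,
i.e.\ $\Delta\le2\eps\rho/(1-\eps)$. Also
$|x-\tilde x|\le\eps(x+\tilde x)\le\eps/2$. The points that share a code
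word therefore fit in a box of volume at most
$4\eps^3\rho^2=2^{7-L}\eps^3$, and the count follows.
\hfill$\Box$

\medskip
A particle-wise format thus pays linearly in $L$, where the present one
pays logarithmically. For $\eps=2^{-20}<10^{-6}$, the numbers of bits
per event are
\begin{center}
\begin{tabular}{lrrr}
$(n,L)$ & $(3,62)$ & $(7,62)$ & $(7,126)$\\ \hline
four doubles per particle, as in LHEH5 & 1280 & 2304 & 2304\\
one double per degree of freedom & 448 & 1216 & 1216\\
any faithful particle-wise format & $\ge330$ & $\ge770$ & $\ge1218$\\
this format, eq.~(\ref{size}) & 237 & 679 & 692\\
any faithful format & $\ge146$ & $\ge401$ & $\ge415$
\end{tabular}
\end{center}
Masses, resonances and all other fields are left out in every row. The
first two rows keep more digits for well-separated particles, but do not
come with the guarantee of Theorem~1. All entries are field widths.
Average lengths for a particular sample, after further compression, may
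be smaller.

\section{Outlook}

An implementation will have to respect the limits of Theorem~1. It
starts from an exact event, and cannot restore digits that a generator
has already lost. It ends with an exact rational event, and copying
that into double-precision \texttt{PUP} brings back the usual rounding.
Programs that need very small invariants should take them from the
reader, which can evaluate eqs.~(\ref{dot}) and (\ref{tI}) before
rounding. Resonance masses and incoming energies are kept to relative
precision $\eps$ and not exactly, so a resonance of mass $M$ and width
$\Gamma$ calls for $\eps\ll\Gamma/M$. If rounding would carry an event
across a cut, or above the beam energy, the writer can raise
\texttt{digits} for that event or use an ordinary block.

Several questions remain. The speed of writing and reading has to be
measured. So does the saving on whole files, which will be small when
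weight variations dominate the record. It would be useful to extend the
guarantee to massive incoming particles, and to beams and resonances of
exactly fixed energy and mass. On the mathematical side, the coefficient
of $n\log n$ in eq.~(\ref{asym}) is still to be determined.

\end{document}
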